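\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cond}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\pind}{\mathbb{P}^{\mathrm{ind}}}
\newcommand{\TV}{\scriptscriptstyle\mathrm{TV}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dstat}{\mathcal{D}^{\mathrm{stat}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sep}{\mathsf{Sep}}
\newcommand{\cstat}{c_{n,\mathrm{stat}}}
\newcommand{\dmax}{d_{\mathrm{max}}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}

\title{Random walks on dynamic configuration models:\\
a short proof of the trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

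\begin{abstract}
A random walk without backtracking moves on a configuration model with $n$ vertices,
a fraction $\alpha_n$ of whose edges is rewired before every step. Avena,
G\"{u}lda\c{s}, van der Hofstad and den Hollander showed that the walk has no cutoff,
one-sided cutoff or two-sided cutoff according to whether $\alpha_n(\log n)^2$ tends
to infinity, to a positive constant or to zero. We give a short and self-contained
proof of this theorem. Relabelling the half-edges shows that the law of the walk is
close to a mixture of the static law and the uniform law, with an explicit error that
is uniform in the degrees and in $\alpha_n$. Cutoff on the static graph, which earlier
proofs take as an input, follows from one second moment computation. Two of the
original assumptions on the degrees turn out to be unnecessary.
\end{abstract}


\section{Introduction}

\subsection{Background}

On the \emph{static} configuration model with $n$ vertices, the random walk without
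backtracking has cutoff at a time of order $\log n$. This is due to Lubetzky and
Sly~\cite{LS} for regular graphs, and to Ben-Hamou and Salez~\cite{BHS} and Berestycki,
Lubetzky, Peres and Sly~\cite{BLPS} for more general degrees.

Avena, G\"{u}lda\c{s}, van der Hofstad and den Hollander~\cite{AGHH1} introduced a
\emph{dynamic} version of the model, and determined the mixing time when the rewiring
is fast. In~\cite{AGHH2} they added the two slower regimes and obtained a
\emph{trichotomy}. With Nagy~\cite{AGHHN}, they later showed by a coupling argument
that, for a general class of rewiring rules, the distance to equilibrium is
asymptotically the static distance times the probability that no rewired edge has been
crossed. Both \cite{AGHH2} and \cite{AGHHN} quote the static cutoff from~\cite{BHS}.
A related trichotomy for directed graphs was found by Caputo and Quattropani~\cite{CQ}.
The purpose of this paper is to prove the trichotomy of~\cite{AGHH2} from scratch, by
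elementary counting. None of the results just mentioned is used in the proof.

Section~\ref{Model} fixes the notation, Section~\ref{Trichotomy} states the theorem,
and Section~\ref{Discussion} compares the argument with the earlier ones.


\subsection{Model}
\label{Model}

The notation follows~\cite{AGHH2}. Each of $n$ vertices $v$ carries $d(v)\geq 2$
\emph{half-edges}. The set $H$ of all half-edges has even size $\ell=2m$, and $v(x)$ is
the vertex that carries $x\in H$. Two different half-edges at the same vertex are
\emph{siblings}, written $x\sim y$, so that $x$ has $\deg(x)\coloneqq d(v(x))-1$
siblings. A \emph{configuration} $\eta$ is a partition of $H$ into $m$ pairs, called
\emph{edges}, and $\eta(x)$ is the partner of $x$. We write $U_H$ for the uniform law
on $H$, and $[t]\coloneqq\{1,\dots,t\}$.

\subsubsection{Dynamic configuration model}

Fix $0\leq k\leq m$ and put $\alpha_n\coloneqq k/m$. The configuration $C_s$ at time
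$s\geq1$ is obtained from $C_{s-1}$ by cutting a uniformly chosen set of $k$ edges and
pairing the $2k$ loose half-edges uniformly at random. The choice $k=0$ gives the
static model.

\subsubsection{Random walk without backtracking}

Given the process $(C_s)_{s\geq0}$, the walk $(X_s)_{s\geq 0}$ on $H$ makes its $s$-th
step in two stages. It crosses from $X_{s-1}$ to $Y_s\coloneqq C_s(X_{s-1})$, and then
moves to a uniformly chosen sibling $X_s$ of $Y_s$. A step in configuration $\eta$
therefore has transition matrix
\begin{equation}
P_\eta\coloneqq\Pi_\eta K,\qquad
\Pi_\eta(x,y)\coloneqq\ind{\eta(x)=y},\qquad
K(y,z)\coloneqq\frac{\ind{y\sim z}}{\deg(y)}.
\end{equation}
Both $\Pi_\eta$ and $K$ are symmetric and stochastic, hence \emph{doubly stochastic}.

Let $\prob_{\eta,x}$ be the joint law of graph and walk when $(C_0,X_0)=(\eta,x)$. We
drop the index $x$ for events that concern only the graph. The symbols $\prob$ and
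$\expec$ include an average over $(\eta,x)$ with respect to the uniform law $\mu_n$ on
all such pairs.


\subsection{A trichotomy}
\label{Trichotomy}

The distances to equilibrium on the dynamic and on the static graph are
\begin{equation}
\D_{\eta,x}(t)\coloneqq\|\prob_{\eta,x}(X_t\in\cdot\,)-U_H\|_{\TV},\qquad
\Dstat_{\eta,x}(t)\coloneqq\|P_\eta^t(x,\cdot)-U_H\|_{\TV},
\end{equation}
where non-integer times are rounded down. A property of $(\eta,x)$ holds \emph{with
high probability} (whp) if its $\mu_n$-probability tends to $1$ as $n\to\infty$.

\subsubsection{Regularity conditions}

Let $\dmax\coloneqq\max_v d(v)$. For $Z$ with law $U_H$, let $\nu_n$ be the mean of
$\deg(Z)$, and let $\lambda_1$ and $\lambda_2$ be the mean and the variance of
$\log\deg(Z)$. The labels below are those of~\cite{AGHH2}.

\begin{cond}[{\bf Regularity of degrees}]
\mbox{}
\begin{itemize}
\item[{\rm (R1)}] $\ell$ is even and $\ell=\Theta(n)$.
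\item[{\rm (R2)}] $\nu_n=O(1)$.
\item[{\rm (R3)}] Every vertex has degree at least $2$.
\item[{\rm (R1*)}] $\dmax=\ell^{o(1)}$.
\end{itemize}
\end{cond}

\noindent
Conditions (R1) and (R3) are in force throughout. Conditions (R2) and (R1*) are
assumed only where stated.

\subsubsection{Main theorem}

Put $\cstat\coloneqq1/\lambda_1\in(0,\infty]$. As this number may vary with $n$, we read
$c<\cstat$ as $\limsup_n c\lambda_1<1$, and $c>\cstat$ as $\liminf_n c\lambda_1>1$.

\begin{theorem}[{\bf Scaled mixing profiles}, \cite{AGHH2}]
\label{mainthm}
Let $\alpha_n(\log n)^2\to\beta\in[0,\infty]$ and fix $c\in[0,\infty)$. Then whp:
\begin{itemize}
\item[{\rm (1)}]
If $\beta=\infty$ and {\rm (R2)} holds, then
$\D_{\eta,x}(t)=(1-\alpha_n)^{t(t+1)/2}+o(1)$ at $t=\lfloor c\alpha_n^{-1/2}\rfloor$.
In particular, when $\alpha_n\to0$,
\begin{equation}
\label{eq:super}
\D_{\eta,x}\big(c\alpha_n^{-1/2}\big)=\mathrm{e}^{-c^2/2}+o(1).
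\end{equation}
\item[{\rm (2)}]
If $\beta\in(0,\infty)$ and {\rm (R1*)} holds, then
\begin{equation}
\D_{\eta,x}(c\log n)=
\begin{cases}
\mathrm{e}^{-\beta c^2/2}+o(1), & c<\cstat,\\
o(1), & c>\cstat.
\end{cases}
\end{equation}
\item[{\rm (3)}]
If $\beta=0$ and {\rm (R1*)} holds, then
\begin{equation}
\D_{\eta,x}(c\log n)=
\begin{cases}
1-o(1), & c<\cstat,\\
o(1), & c>\cstat.
\end{cases}
\end{equation}
\end{itemize}
\end{theorem}

\noindent
In Section~\ref{Mixture} we deduce all three parts from one proposition
(Proposition~\ref{mainprop} below). In Section~\ref{Separated} we compare the trajectory
of the walk with a sequence of independent uniform half-edges, and in
Section~\ref{Proof} we prove the proposition.


\subsection{Discussion}
\label{Discussion}

{\bf 1.}
Theorem~\ref{mainthm} contains the main theorem of~\cite{AGHH2}. There, parts (2)
and (3) carry two more hypotheses: a condition (R2*) on the first three moments of
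$\log\deg(Z)$, which excludes regular graphs, and the condition (R3*) that all degrees
are at least $3$, which the authors expected to be superfluous. Neither is needed here.
The proviso $\alpha_n\to0$ for \eqref{eq:super} appears in \cite[Section 1.1]{AGHH2} and
is left implicit in the theorem there. It cannot be omitted: for $\alpha_n\equiv1$,
part (1) gives $\D_{\eta,x}(1)=o(1)$.

\medskip\noindent
{\bf 2.}
Several ideas in the dynamic part come from earlier work. Invariance under relabelling
is used in \cite[Lemma 3.1]{AGHH1} and \cite[Lemma 4.1]{AGHH2}, the comparison with a
static walk that jumps uniformly at a set $T$ of times is from~\cite{AGHH2}, and
\eqref{eq:product} below is a quantitative form, for the present dynamics, of the product
formula of~\cite{AGHHN}. In \cite{AGHH1,AGHH2} the symmetry is applied to the
\emph{rewiring history} of a path. The probability of the path given that history must
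then be estimated separately (\cite[Lemma 3.2]{AGHH1}, \cite[Lemma 4.2]{AGHH2}), and
this requires $k$ to be large. We apply the symmetry to the \emph{probability of the
path itself}. That probability is never computed when a new edge is crossed: all we need
is that disjoint events have total probability at most $1$. As a result we need no
conditioning on a stopping time or a rewiring history, no exploration or coupling of the
dynamic graph, and no separate proof for $\beta=\infty$.

\medskip\noindent
{\bf 3.}
In the static part, the lower bound and the comparison with independent half-edges
follow \cite[Section 3]{BHS}. Discarding heavy paths and showing that the remaining sum
over paths is concentrated is the strategy of \cite{BHS,BLPS}, which builds on the path
counting of~\cite{LS}. In \cite{BHS,BLPS} one grows two truncated trees and studies the
random pairing between their leaves, by Stein's method and by a variance bound,
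respectively. We instead condition on a single path, and observe that a second path is
then dominated by a doubly stochastic Markov chain. (For general products of a doubly
stochastic matrix with a random permutation, see Ben-Hamou and Peres~\cite{BHP}.) A
reader who is content to quote \cite{BHS} under (R2*) and (R3*), as is done
in~\cite{AGHH2}, can skip the proof of~\eqref{eq:upper}.

\medskip\noindent
{\bf 4.}
The argument is tailored to Theorem~\ref{mainthm}. It does not give the worst-case
starting point or the Gaussian profile of~\cite{BHS}, nor does it cover the rewiring
rules of~\cite{AGHHN} that depend on the position of the walk.


\section{Mixture decomposition}
\label{Mixture}

For an integer $t\geq0$, put
\begin{equation}
q_t\coloneqq(1-\alpha_n)^{t(t+1)/2},\qquad \Delta\coloneqq t\lambda_1-\log\ell .
\end{equation}

\begin{proposition}[{\bf Mixture formula and static cutoff}]
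\label{mainprop}
For all $n$, $k$ and $t$,
\begin{equation}
\label{eq:mixture}
\expec\big\|\prob_{\eta,x}(X_t\in\cdot\,)-q_tP_\eta^t(x,\cdot)-(1-q_t)U_H\big\|_{\TV}
\leq\frac{13t^3}{\ell}.
\end{equation}
If $t=O(\log n)$ and $(1+t\lambda_2)/\Delta^2\to0$, then
\begin{align}
\expec\,\Dstat_{\eta,x}(t)&\to1\qquad\text{when }\Delta\to-\infty,
\label{eq:lower}\\
\expec\,\Dstat_{\eta,x}(t)&\to0\qquad\text{when }\Delta\to\infty
\text{ and {\rm (R1*)} holds}.
\label{eq:upper}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem~{\rm\ref{mainthm}}]
The mixture $q_tP_\eta^t(x,\cdot)+(1-q_t)U_H$ is at distance exactly
$q_t\Dstat_{\eta,x}(t)$ from $U_H$. Hence \eqref{eq:mixture} gives
\begin{equation}
\label{eq:product}
\expec\big|\D_{\eta,x}(t)-q_t\,\Dstat_{\eta,x}(t)\big|\leq\frac{13t^3}{\ell},
\end{equation}
which tends to $0$ for $t=O(\log n)$. By Markov's inequality, a quantity that tends to
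$0$ in mean is $o(1)$ whp. It remains to identify the two factors.

In part (1), $t=\lfloor c\alpha_n^{-1/2}\rfloor=o(\log n)$. Since $\log u\leq u$ and
$(\log u)^2\leq u$ for $u\geq1$, we have $\lambda_1,\lambda_2\leq\nu_n=O(1)$. Thus
$\Delta=-[1+o(1)]\log\ell$ and \eqref{eq:lower} applies, so that
$\D_{\eta,x}(t)=q_t+o(1)$ whp. If $\alpha_n\to0$, then $q_t\to\mathrm{e}^{-c^2/2}$.

In parts (2) and (3), $t=\lfloor c\log n\rfloor$ and $q_t\to\mathrm{e}^{-\beta c^2/2}$.
The ratio $t\lambda_1/\log\ell=[1+o(1)]\,c\lambda_1$ stays away from $1$, so
$|\Delta|=\Theta(t\lambda_1+\log\ell)$. By (R1*),
\begin{equation}
t\lambda_2\leq t\lambda_1\log\dmax=o(\Delta^2).
\end{equation}
Therefore \eqref{eq:lower} applies when $c<\cstat$, and \eqref{eq:upper} applies when
$c>\cstat$.
\end{proof}


\section{Separated trajectories}
\label{Separated}

From now on we assume that $t\geq1$ and $\delta\coloneqq4t^2/\ell<1$. Nothing is lost:
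Proposition~\ref{mainprop} is trivial for $t=0$, the bound \eqref{eq:mixture} is trivial
for $\delta\geq1$, and $\delta\to0$ for $t=O(\log n)$.

A \emph{trajectory} is any sequence $\gamma=(x_0,y_1,x_1,\dots,y_t,x_t)\in H^{2t+1}$. Its
\emph{weight} and its \emph{list} of crossed pairs are
\begin{equation}
w(\gamma)\coloneqq\prod_{s=1}^tK(y_s,x_s),\qquad
e(\gamma)\coloneqq\big((x_{s-1},y_s)\big)_{s\in[t]}.
\end{equation}
For any list $e=((x_{s-1},y_s))_{s\in[t]}$, define the event
\begin{equation}
A(e)\coloneqq\{C_s(x_{s-1})=y_s\text{ for all }s\in[t]\},
\end{equation}
which concerns only the graph. Let $\Gamma\coloneqq(X_0,Y_1,X_1,\dots,Y_t,X_t)$. By
conditioning on the graph process, we see that
\begin{equation}
\label{eq:path}
\prob_{\eta,x}(\Gamma=\gamma)=\ind{x_0=x}\,w(\gamma)\,\prob_\eta\big(A(e(\gamma))\big).
\end{equation}
In this formula the vertices enter only through $w$. The rewiring rule makes no
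reference to them, and so for every permutation $\pi$ of $H$, acting on configurations
and lists by relabelling,
\begin{equation}
\label{eq:symmetry}
\prob_{\pi\eta}\big(A(\pi e)\big)=\prob_\eta\big(A(e)\big).
\end{equation}

Call a list \emph{simple} if its $2t$ entries are distinct, and \emph{$\eta$-separated}
if it is simple and no edge of $\eta$ meets two of its $t$ pairs. Let $\Sep$ be the event
that $e(\Gamma)$ is $C_0$-separated. Finally, let $\pind$ be the law under which
$X_0,Y_1,\dots,Y_t$ are independent and uniform on $H$ and, given these, each $X_s$ with
$s\in[t]$ is an independent uniform sibling of $Y_s$. Thus
$\pind(\Gamma=\gamma)=\ell^{-t-1}w(\gamma)$. Because $K$ is doubly stochastic,
$X_0,\dots,X_t$ are also independent and uniform under $\pind$.

\begin{lemma}[{\bf Comparison with independent half-edges}]
\label{lem:ind}
For every $k$ and every set $\cS$ of trajectories,
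\begin{equation}
\prob(\Gamma\in\cS,\,\Sep)\geq\pind(\Gamma\in\cS)-6t^2/\ell .
\end{equation}
In particular, $\prob(\Sep^c)\leq6t^2/\ell$.
\end{lemma}

\begin{proof}
Any two simple lists differ by a permutation of $H$, and $C_0$ is uniform. By
\eqref{eq:symmetry}, the number
$b\coloneqq\prob(A(e),\,e\text{ is }C_0\text{-separated})$ is therefore the same for all
simple $e$. Let $N$ count the $C_0$-separated lists $e$ for which $A(e)$ occurs. Then
$\expec N\leq\ell^{2t}b$.

To bound $N$ from below, fix $C_0,\dots,C_t$ and build such a list pair by pair. Let $B$
be the union of the edges of $C_0$ that meet the first $s-1$ pairs, so that
$|B|\leq4(s-1)$. The $s$-th pair $(x_{s-1},C_s(x_{s-1}))$ only has to avoid $B$, which it
does for every $x_{s-1}\notin B\cup C_s(B)$. Hence
\begin{equation}
N\geq\prod_{s=1}^t\big(\ell-8(s-1)\big)\geq(1-\delta)\,\ell^t,
\end{equation}
and so $b\geq(1-\delta)\ell^{-t}$. Averaging \eqref{eq:path} over $(\eta,x)$, we find
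that, whenever $e(\gamma)$ is simple,
\begin{equation}
\label{eq:compare}
\prob(\Gamma=\gamma,\,\Sep)=\ell^{-1}w(\gamma)\,b\geq(1-\delta)\,\pind(\Gamma=\gamma).
\end{equation}
Under $\pind$, two entries of $e(\Gamma)$ are either of the form $Y_s,X_s$, and then
different, or else independent and uniform. So $e(\Gamma)$ fails to be simple with
probability at most $\binom{2t}{2}/\ell\leq2t^2/\ell$. Summing \eqref{eq:compare} over
the $\gamma\in\cS$ with a simple list proves the lemma.
\end{proof}


\section{Proof of the main proposition}
\label{Proof}

We will twice use that, by Bernoulli's inequality,
\begin{equation}
\label{eq:bernoulli}
(\ell-4t)^j\geq(1-\delta)\,\ell^j,\qquad 0\leq j\leq t.
\end{equation}
The \emph{type} of an $\eta$-separated list is the set
$T\coloneqq\{s\in[t]\colon\,y_s\neq\eta(x_{s-1})\}$ of times at which its pair is not an
edge of $\eta$.

\begin{lemma}[{\bf Probabilities of separated lists}]
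\label{lem:types}
Fix $\eta$. The probability $\prob_\eta(A(e))$ has the same value $a(T)$ for all
$\eta$-separated lists $e$ of type $T$. Moreover,
\begin{align}
(1-\delta)\sum_{\varnothing\neq T\subseteq[t]}\ell^{|T|}a(T)&\leq1-a(\varnothing),
\label{eq:total}\\
|a(\varnothing)-q_t|&\leq3t^3/\ell .
\label{eq:survive}
\end{align}
\end{lemma}

\begin{proof}
To specify an $\eta$-separated list of type $T$ is to choose half-edges
$(x_{s-1})_{s\in[t]}$ and $(y_s)_{s\in T}$ on $t+|T|$ different edges of $\eta$, the
other entries being $y_s=\eta(x_{s-1})$. One such choice is carried to any other by
permuting the edges of $\eta$ and swapping the two ends of some of them, that is, by a
permutation $\pi$ with $\pi\eta=\eta$. The first claim thus follows from
\eqref{eq:symmetry}.

Next, fix $x_0,\dots,x_{t-1}$ on different edges of $\eta$. There are at least
$(\ell-4t)^{|T|}$ ways to complete them to an $\eta$-separated list of type $T$.
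Different completions give disjoint events $A(e)$, because $x_{s-1}$ has only one partner
in $C_s$. Hence $\sum_{T\subseteq[t]}(\ell-4t)^{|T|}a(T)\leq1$, and \eqref{eq:total}
follows from \eqref{eq:bernoulli}.

For \eqref{eq:survive} we may take $k\geq1$. We have
$a(\varnothing)=\prob_\eta(e_s\in C_s\text{ for all }s\in[t])$, where $e_1,\dots,e_t$ are
different edges of $\eta$. Let $F$ be the event that, for each $r\in[t]$, none of
$e_r,\dots,e_t$ is cut at time $r$. Then
\begin{equation}
\prob_\eta(F)=\prod_{j=1}^th_j,\qquad
h_j\coloneqq\binom{m-j}{k}\Big/\binom{m}{k}=\binom{m-k}{j}\Big/\binom{m}{j}.
\end{equation}
Here $h_j$ is the probability that $j$ draws without replacement from $m$ objects miss
$k$ given ones. With replacement this probability is $(1-\alpha_n)^j$, and the difference
is at most the probability of a repeated draw, which is at most
$\binom{j}{2}/m\leq j^2/\ell$. Consequently $|\prob_\eta(F)-q_t|\leq t^3/\ell$.

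On $F$ we have $e_s\in C_s$ for all $s$. Off $F$ this can happen only if some $e_s$ is
among the $k$ edges formed at some time $r\leq s$. For given $r$ and $s$, this requires
that a fixed end of $e_s$ is cut loose at time $r$ and is then paired with the other end,
which has probability at most $\alpha_n/(2k-1)\leq2/\ell$. Thus
$0\leq a(\varnothing)-\prob_\eta(F)\leq2t^2/\ell$, and \eqref{eq:survive} follows.
\end{proof}

We now prove the three claims of Proposition~\ref{mainprop} in turn.

\begin{proof}[$\rhd$ Proof of \eqref{eq:mixture}]
Fix $\eta$, $x$ and $z$, and let $J$ be the $\ell\times\ell$ matrix of ones. The total
weight of the trajectories from $x$ to $z$ that satisfy $y_s=\eta(x_{s-1})$ for all
$s\notin T$ is the $(x,z)$ entry of a product of $t$ matrices, whose $s$-th factor is
$P_\eta$ for $s\notin T$ and $JK=J$ for $s\in T$. Since $P_\eta J=JP_\eta=J$ and
$J^2=\ell J$, this entry equals $\ell^{|T|-1}$ when $T\neq\varnothing$. Summing
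\eqref{eq:path} type by type, we get
\begin{equation}
\prob_{\eta,x}(X_t=z,\,\Sep)\leq a(\varnothing)P_\eta^t(x,z)
+\sum_{T\neq\varnothing}a(T)\,\ell^{|T|-1},
\end{equation}
and so, by \eqref{eq:total},
\begin{equation}
\label{eq:pointwise}
(1-\delta)\,\prob_{\eta,x}(X_t=z,\,\Sep)\leq
a(\varnothing)P_\eta^t(x,z)+\frac{1-a(\varnothing)}{\ell}.
\end{equation}
The right-hand side is a probability distribution in $z$. The left-hand side lies below
both this distribution and the law of $X_t$, and has total mass at least
$1-\delta-\prob_{\eta,x}(\Sep^c)$. The two distributions are therefore within total
variation distance $\delta+\prob_{\eta,x}(\Sep^c)$, which has mean at most $10t^2/\ell$ by
Lemma~\ref{lem:ind}. Replacing $a(\varnothing)$ by $q_t$ costs at most $3t^3/\ell$ by
\eqref{eq:survive}.
\end{proof}

The other two claims concern the static graph, so we now take $k=0$. Under $\pind$, the
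variable $-\log w(\Gamma)=\sum_{s=1}^t\log\deg(Y_s)$ has mean $t\lambda_1$ and variance
$t\lambda_2$. Put $\theta\coloneqq\mathrm{e}^{-\Delta/2}/\ell$, so that
$-\log\theta=t\lambda_1-\Delta/2$. As $t\lambda_2/\Delta^2\to0$, Chebyshev's inequality
gives
\begin{equation}
\label{eq:weights}
\pind\big(w(\Gamma)>\theta\big)\to
\begin{cases}
1 & \text{when }\Delta\to-\infty,\\
0 & \text{when }\Delta\to\infty.
\end{cases}
\end{equation}

\begin{proof}[$\rhd$ Proof of \eqref{eq:lower}]
The set $\{z\colon\,P_\eta^t(x,z)>\theta\}$ has at most $1/\theta$ elements, and it
contains $X_t$ whenever $w(\Gamma)>\theta$. Hence
\begin{equation}
\expec\,\Dstat_{\eta,x}(t)\geq\prob\big(w(\Gamma)>\theta\big)-\frac{1}{\ell\theta}.
\end{equation}
The first term tends to $1$ by Lemma~\ref{lem:ind} and \eqref{eq:weights}, while
$1/(\ell\theta)=\mathrm{e}^{\Delta/2}\to0$.
\end{proof}

\begin{proof}[$\rhd$ Proof of \eqref{eq:upper}]
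Let $\cS$ be the set of trajectories with $0<w(\gamma)\leq\theta$ for which the vertices
$v(x_0),\dots,v(x_t)$ are distinct. Their lists are simple, because $y_s\sim x_s$. Under
$\pind$, two of these vertices coincide with probability at most $t^2\dmax/\ell=o(1)$.
Lemma~\ref{lem:ind} and \eqref{eq:weights} therefore give $\prob(\Gamma\in\cS)\to1$.

Put $f(z)\coloneqq\prob_{\eta,x}(X_t=z,\,\Gamma\in\cS)\leq P_\eta^t(x,z)$. Then
\begin{equation}
\Dstat_{\eta,x}(t)=\sum_{z}\big[\ell^{-1}-P_\eta^t(x,z)\big]_+
\leq\sum_z\big|\ell^{-1}-f(z)\big|,
\end{equation}
and by the Cauchy--Schwarz inequality
\begin{equation}
\expec\big[\Dstat_{\eta,x}(t)^2\big]\leq
\ell\,\expec\sum_zf(z)^2-2\,\prob(\Gamma\in\cS)+1 .
\end{equation}
So it suffices to show that $\ell\,\expec\sum_zf(z)^2\leq1+o(1)$. By \eqref{eq:path},
\begin{equation}
\label{eq:second}
\expec\sum_zf(z)^2=\sum_{\gamma\in\cS}\prob(\Gamma=\gamma)
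\sum_{\substack{\gamma'\in\cS\\x_0'=x_0,\ x_t'=x_t}}
w(\gamma')\,\prob\big(A(e(\gamma'))\mid A(e(\gamma))\big).
\end{equation}

Fix $\gamma\in\cS$, and let $W$ be the set of the $\ell-2t$ half-edges that do not occur
in $e(\gamma)$. Define a symmetric stochastic, hence doubly stochastic, matrix by
\begin{equation}
M(u,u')\coloneqq
\begin{cases}
1 & \text{if }\{u,u'\}=\{x_{s-1},y_s\}\text{ for some }s\in[t],\\
1/|W| & \text{if }u,u'\in W\text{ (possibly equal)},\\
0 & \text{otherwise}.
\end{cases}
\end{equation}
Given $A(e(\gamma))$, the configuration consists of the $t$ edges of $\gamma$ and a
uniform pairing of $W$. The conditional probability in \eqref{eq:second} thus vanishes
unless each of the $t$ disjoint pairs of $\gamma'$ is an edge of $\gamma$ or lies in $W$.
In that case, if $j$ of them lie in $W$, then it equals
$\prod_{i=1}^j(|W|-2i+1)^{-1}\leq(\ell-4t)^{-j}$. By \eqref{eq:bernoulli}, it is in all
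cases at most $(1-\delta)^{-1}\prod_{s=1}^tM(x_{s-1}',y_s')$. Summing this bound over all
trajectories $\gamma'$ from $x_0$ to $x_t$, we see that the inner sum in
\eqref{eq:second} is at most $(1-\delta)^{-1}(MK)^t(x_0,x_t)$.

We claim that
\begin{equation}
\label{eq:return}
(MK)^t(x_0,x_t)\leq w(\gamma)+1/|W|.
\end{equation}
Indeed, run the Markov chain with transition matrix $MK$ from $x_0$. It follows
$x_1,\dots,x_t$ with probability $w(\gamma)$. To be at $x_t$ at time $t$ in any other way,
it must first deviate from this sequence at a time $s<t$. It is then at a sibling
$u\neq x_s$ of $y_s$, and $u\in W$ because $\gamma$ visits no vertex twice. The entries of
the row $M(u,\cdot)$ are at most $1/|W|$, and multiplication by doubly stochastic matrices
preserves this bound. Hence $(MK)^{t-s}(u,x_t)\leq1/|W|$, which proves \eqref{eq:return}.

Since $w(\gamma)\leq\theta$, we conclude from \eqref{eq:second} and \eqref{eq:return} that
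\begin{equation}
\ell\,\expec\sum_zf(z)^2\leq
\frac{1}{1-\delta}\Big(\mathrm{e}^{-\Delta/2}+\frac{\ell}{\ell-2t}\Big)=1+o(1),
\end{equation}
as required.
\end{proof}


\end{document}
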